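\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{\bf Example}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title{Regulator of modular units via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Mellit--Brunault formula for the regulator
of two modular units. The indices of the units are treated as real variables, and
the two sides are compared one Fourier mode at a time. The comparison amounts to
integrating a single rational function.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Since the papers of C.~Deninger \cite{De97}, D.~Boyd \cite{B98} and
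F.~Rodriguez-Villegas \cite{RV99}, Mahler measures of 2-variable polynomials have
been studied through integrals of the 1-form
$$
\eta(g,h):=\log|g|\,\d\arg h-\log|h|\,\d\arg g
$$
along paths on an algebraic curve. Such an integral can be evaluated when the path
joins two cusps of a modular curve and $g$, $h$ are modular units. This note is about
the proof of that evaluation.

Fix a positive integer $N$, and put $\zeta_N:=\exp(2\pi i/N)$, $q:=\exp(2\pi i\tau)$
for $\Im\tau>0$, and $B(x):=\{x\}^2-\{x\}+\frac16$. To integers $a,b$ not divisible
by~$N$ one attaches the modular unit
\begin{equation}
g_a(\tau):=q^{NB(a/N)/2}\prod_{\substack{n\ge1\\n\equiv a\bmod N}}(1-q^n)
\prod_{\substack{n\ge1\\n\equiv-a\bmod N}}(1-q^n)
\label{ga}
\end{equation}
and the series
\begin{equation}
e_{a,b}(\tau):=\frac12\biggl(\frac{1+\zeta_N^a}{1-\zeta_N^a}
+\frac{1+\zeta_N^b}{1-\zeta_N^b}\biggr)
+\sum_{m,n\ge1}(\zeta_N^{am+bn}-\zeta_N^{-(am+bn)})q^{mn}.
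\label{eab}
\end{equation}
By the classical theory, $e_{a,b}$ is an Eisenstein series of weight~1 on
$\Gamma_1(N^2)$ (see \cite[Chapter~VII]{Sch74} and \cite[Section~3]{Br16}), so that the
function $f$ below is a modular form of weight~2. Our argument makes no use of this fact.

\begin{theorem}[Mellit--Brunault; see {\cite[Theorem~1]{Zu14}}]
\label{MB}
Let $a,b,c$ be integers such that $N$ divides neither $ac$ nor $bc$, and let
$f:=e_{a,bc}e_{b,-ac}-e_{a,-bc}e_{b,ac}$. Then
\begin{equation}
\int_{c/N}^{i\infty}\eta(g_a,g_b)=\frac1{4\pi}\,L(f(\tau)-f(i\infty),2).
\label{main}
\end{equation}
\end{theorem}

The path in \eqref{main} is vertical, and the $L$-function is the analytic continuation
of $\sum_{n\ge1}c_nn^{-s}$, where $f(\tau)=f(i\infty)+\sum_{n\ge1}c_nq^n$.

The first published proof is W.~Zudilin's \cite{Zu14}. F.~Brunault extended the
formula to all Siegel units \cite{Br16} and to higher weights \cite{Br17}; see also the
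book \cite{BZ20}. The proofs known to us all follow the Rogers--Zudilin method
\cite{RZ12}. One expands $\log|g_a|$ at one end of the path and $\d\arg g_b$ at the
other, by the transformation law of the units. A change of variable in each term of the
resulting quadruple series regroups it into weight~1 Eisenstein series, and a second
transformation law brings these back to the same cusp. The constant terms have to be
integrated separately; they produce dilogarithms, which cancel at the end.

We do without all of these steps. On the path $\tau=(c+it)/N$, the functions
$\log|g_a|$ and $\d\arg g_b/\d t$ depend on the pairs $(x,y)=(a/N,ac/N)$ and
$(u,v)=(b/N,bc/N)$, which we allow to be real. Their Fourier coefficients in these
variables are, up to constant factors, $t/(m^2+n^2t^2)$ and $klt/(k^2+l^2t^2)^2$.
For $k,l>0$ the integral of the product over $0<t<\infty$ is
$\frac\pi4(l|m|+k|n|)^{-2}$, and $(l|m|+k|n|)^{-2}$ is exactly what the monomial
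$q^{l|m|}\cdot q^{k|n|}$ contributes to the $L$-value of a product of two series
like~\eqref{eab}. The constant terms are simply the modes with $m=0$ or $n=0$.
Averaging over $x,y,u,v$ with smooth weights makes every series absolutely convergent.

Several ingredients of this plan are old. The Fourier series of $\log|g_a|$ is
Kronecker's second limit formula, and the use of real parameters and of distributions
in this context is explained in A.~Weil's book \cite[Chapters~VII and~VIII]{We76}.
Termwise integration of conditionally convergent Eisenstein series between cusps is
the idea behind R.~Sczech's cocycle \cite{Sc92}. Closest to us, Brunault and Zudilin
\cite{BZ23} interpolate regulator integrals to real parameters; they differentiate in
a parameter and then apply the Rogers--Zudilin method. We have not found the
mode-by-mode comparison in the literature.

The proof occupies Section~\ref{s2} and assumes only calculus and the basic properties
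of Fourier series. Two examples follow in Section~\ref{s3}.

\section{Proof of the Mellit--Brunault formula}
\label{s2}

Write $\ee(z):=\exp(2\pi iz)$, and let $\sum'$ denote summation over
$(m,n)\in\mathbb Z^2\setminus\{(0,0)\}$. For $0<x,y<1$ and $t>0$ put
\begin{align*}
\lambda_{x,y}(t)&:=\sum_{j\ge0}\log\bigl(1-\ee(y)e^{-2\pi(j+x)t}\bigr)
=-\sum_{n\ge1}\sum_{j\ge0}\frac{\ee(ny)}n\,e^{-2\pi n(j+x)t},
\\
\ell_{x,y}(t)&:=-\pi tB(x)+\lambda_{x,y}(t)+\lambda_{1-x,1-y}(t).
\end{align*}
The real-parameter versions of $\log|g_a|$, $\d\arg g_a/\d t$ and the series
\eqref{eab} will be
\begin{gather*}
U_{x,y}(t):=\Re\ell_{x,y}(t),
\qquad
V_{x,y}(t):=\frac{\partial}{\partial t}\Im\ell_{x,y}(t),
\\
E_{x,y}(t):=\frac12\cot\pi x+2\sum_{k,n\ge1}\sin(2\pi kx)\cos(2\pi ny)\,e^{-2\pi knt}.
\end{gather*}
The series converge locally uniformly, so all three functions are continuous in
$(x,y,t)$. The first two lemmas contain the computation.

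\begin{lemma}
\label{lem1}
For each $t>0$, the functions $U_{x,y}(t)$ and $V_{x,y}(t)$ are integrable on the
square $0<x,y<1$, and their Fourier series are, respectively,
$$
-\frac1{2\pi}\sideset{}{'}\sum_{m,n}\frac{t}{m^2+n^2t^2}\,\ee(mx+ny)
\quad\text{and}\quad
-\frac1{\pi}\sideset{}{'}\sum_{m,n}\frac{mnt}{(m^2+n^2t^2)^2}\,\ee(mx+ny).
$$
\end{lemma}

\begin{proof}
Summation over $j\ge0$ turns an integral over $0<x<1$ into one over $x>0$.
Thus the $L^1$-norms of the terms of the double series for $\lambda_{x,y}(t)$ add up to
$\sum_{n\ge1}1/(2\pi n^2t)<\infty$. Its $(m,n)$th Fourier coefficient is zero for
$n\le0$, and for $n\ge1$ it is
$$
-\frac1n\int_0^\infty e^{-2\pi(nt+im)x}\,\d x
=-\frac{t}{2\pi(m^2+n^2t^2)}+\frac{im}{2\pi n(m^2+n^2t^2)}.
$$
The right-hand side is unchanged by $(m,n)\mapsto(-m,-n)$, so it is the $(m,n)$th
coefficient of $\ell_{x,y}(t)$ for every $n\ne0$. The coefficients with $n=0$ come from
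$B(x)=\sum_{m\ne0}\ee(mx)/(2\pi^2m^2)$.

Since $\ell_{1-x,1-y}=\ell_{x,y}$, the coefficients are the integrals of $\ell_{x,y}(t)$
against the real functions $\cos2\pi(mx+ny)$. We may therefore take real and imaginary
parts coefficientwise. We may also differentiate in~$t$ under the integral sign, because
$$
\biggl|\frac{\partial\lambda_{x,y}}{\partial t}\biggr|
\le\sum_{j\ge0}\frac{2\pi(j+x)}{e^{2\pi(j+x)t}-1}
\le\frac1t\sum_{j\ge0}e^{-\pi jt}
$$
on the whole square. This gives both series.
\end{proof}

\begin{lemma}
\label{lem2}
If $k,l>0$ and $m,n$ are real and not both zero, then
$$
\int_0^\infty\frac{t}{m^2+n^2t^2}\cdot\frac{klt}{(k^2+l^2t^2)^2}\,\d t
=\frac{\pi}{4(l|m|+k|n|)^2}.
$$
\end{lemma}

\begin{proof}
By evenness and monotone convergence, it is enough to treat $m,n>0$. Partial fractions
give
$$
\int_0^\infty\frac{\d t}{(m^2+n^2t^2)(k^2+l^2t^2)}
=\frac\pi2\cdot\frac{l/k-n/m}{l^2m^2-k^2n^2}
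=\frac{\pi}{2km(lm+kn)}
$$
for $lm\ne kn$, and the outer expressions agree for $lm=kn$ by continuity.
Now differentiate with respect to~$l$.
\end{proof}

The third lemma only serves to make our integrals converge.

\begin{lemma}
\label{lem3}
Let $0<\varepsilon<\frac12$ and $T:=\max(t,1/t)$. Uniformly for
$x,y\in[\varepsilon,1-\varepsilon]$ and $t>0$,
\begin{gather*}
U_{x,y}(t)=O(T),\qquad V_{x,y}(t)=O(T^2e^{-2\pi\varepsilon T}),
\\
E_{x,y}(t)=\tfrac12\cot\pi x+O(t^{-1/2}e^{-\pi t}).
\end{gather*}
\end{lemma}

\begin{proof}
For $t\ge1$, both $\lambda_{x,y}(t)$ and its $t$-derivative are
$O(e^{-2\pi\varepsilon t})$, which implies the first two bounds. They extend to $t\le1$
because
$$
U_{x,y}(t)=U_{y,x}(1/t)\quad\text{and}\quad V_{x,y}(t)=t^{-2}V_{y,x}(1/t):
$$
in each equality the two sides are continuous and, by Lemma~\ref{lem1}, have the same
Fourier coefficients.

For the last bound take $z=\ee(x)$, $w=\ee(\pm y)$, $q=e^{-2\pi t}$ and use the classical
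grouping by $j=\min(k,n)$:
$$
\sum_{k,n\ge1}z^kw^nq^{kn}
=\sum_{j\ge1}(zw)^jq^{j^2}\biggl(\frac1{1-zq^j}+\frac1{1-wq^j}-1\biggr).
$$
The bracket is bounded in terms of $\varepsilon$, and
$\sum_{j\ge1}q^{j^2}\le e^{-\pi t}\sum_{j\ge1}e^{-\pi j^2t}\le t^{-1/2}e^{-\pi t}$.
The imaginary parts of the left-hand side for the two choices of $w$ add up to
$E_{x,y}(t)-\frac12\cot\pi x$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{MB}}]
We show that, for all $x,y,u,v\in(0,1)$,
\begin{equation}
\int_0^\infty U_{x,y}(t)V_{u,v}(t)\,\d t
=-2\pi\int_0^\infty\Bigl(E_{v,x}(t)E_{u,y}(t)-\frac14\cot\pi v\cot\pi u\Bigr)\,t\,\d t.
\label{key}
\end{equation}
By Lemma~\ref{lem3}, both integrands have integrable majorants when $(x,y,u,v)$ ranges
over a compact subset of $(0,1)^4$. Hence both sides are continuous, and it suffices to
check that they have the same averages
$$
\av{F}:=\int_{(0,1)^4}F\cdot\phi_1(x)\phi_2(y)\phi_3(u)\phi_4(v)\,\d x\,\d y\,\d u\,\d v,
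$$
where the $\phi_i\ge0$ are arbitrary smooth functions of integral~1 with compact
support in $(0,1)$. The same majorants allow us to average under the integral signs
in~\eqref{key}. Each product there has factors depending on disjoint sets of variables,
so its average is the product of the averages.

The sequences
$$
\alpha_m:=\av{\cos2\pi mx},\quad \beta_n:=\av{\cos2\pi ny},\quad
\gamma_k:=\av{\sin2\pi ku},\quad \delta_l:=\av{\sin2\pi lv}
$$
decrease faster than any power of the index, and $\alpha_0=\beta_0=1$.
The Fourier series of an integrable function may be integrated termwise against a smooth
periodic function. Applying this to Lemma~\ref{lem1} and combining the terms whose
indices differ only in sign, we get
\begin{equation}
\av{U_{x,y}}=-\frac1{2\pi}\sideset{}{'}\sum_{m,n}\frac{\alpha_m\beta_n\,t}{m^2+n^2t^2},
\qquad
\av{V_{u,v}}=\frac4\pi\sum_{k,l\ge1}\frac{\gamma_k\delta_l\,klt}{(k^2+l^2t^2)^2}.
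\label{avUV}
\end{equation}
Next, the identity
$$
\sum_{k=1}^K\sin2\pi ku=\frac12\cot\pi u-\frac{\cos((2K+1)\pi u)}{2\sin\pi u}
$$
and the Riemann--Lebesgue lemma show that $\av{\frac12\cot\pi u}=\sum_{k\ge1}\gamma_k$.
Likewise $\av{\frac12\cot\pi v}=\sum_{l\ge1}\delta_l$. Therefore
\begin{equation}
\av{E_{v,x}}=\sum_{l\ge1}\sum_{m\in\mathbb Z}\delta_l\alpha_m\,e^{-2\pi l|m|t},
\qquad
\av{E_{u,y}}=\sum_{k\ge1}\sum_{n\in\mathbb Z}\gamma_k\beta_n\,e^{-2\pi k|n|t},
\label{avE}
\end{equation}
and subtracting $\av{\frac14\cot\pi v\cot\pi u}$ from the product of these two series
removes precisely the terms with $m=n=0$.

Now integrate termwise. On the left of \eqref{key} use \eqref{avUV} and
Lemma~\ref{lem2}; on the right use \eqref{avE} and
$\int_0^\infty e^{-2\pi rt}\,t\,\d t=(2\pi r)^{-2}$. Each time the result is
$$
-\frac1{2\pi}\sideset{}{'}\sum_{m,n}\,\sum_{k,l\ge1}
\frac{\alpha_m\beta_n\gamma_k\delta_l}{(l|m|+k|n|)^2}.
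$$
Termwise integration is legitimate, as every term has constant sign in~$t$ and the last
series converges absolutely. This proves~\eqref{key}.

Finally, take $x=\{a/N\}$, $y=\{ac/N\}$, $u=\{b/N\}$ and $v=\{bc/N\}$; these lie in
$(0,1)$ by hypothesis. Definition~\eqref{ga} reads
$$
g_a\Bigl(\frac{c+it}N\Bigr)=e^{\pi icB(x)}\exp\ell_{x,y}(t),
\qquad
g_b\Bigl(\frac{c+it}N\Bigr)=e^{\pi icB(u)}\exp\ell_{u,v}(t),
$$
so that $\eta(g_a,g_b)=(U_{x,y}V_{u,v}-U_{u,v}V_{x,y})\,\d t$ on the path.
Since $(1+\ee(x))/(1-\ee(x))=i\cot\pi x$, definition~\eqref{eab} reads
$$
e_{a,\pm bc}(it)=i(E_{x,v}\pm E_{v,x}),
\qquad
e_{b,\pm ac}(it)=i(E_{u,y}\pm E_{y,u}),
$$
so that $f(it)=2(E_{y,u}E_{x,v}-E_{v,x}E_{u,y})$. Subtracting from \eqref{key} the same
identity with $(x,y)$ and $(u,v)$ interchanged, we arrive at
$$
\int_{c/N}^{i\infty}\eta(g_a,g_b)=\pi\int_0^\infty\bigl(f(it)-f(i\infty)\bigr)\,t\,\d t.
$$
The integral $\int_0^\infty(f(it)-f(i\infty))\,t^{s-1}\,\d t$ is holomorphic for
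$\Re s>1$ by Lemma~\ref{lem3}, and it equals
$(2\pi)^{-s}\Gamma(s)\sum_{n\ge1}c_nn^{-s}$ for large $\Re s$. Its value at $s=2$ is
therefore $L(f(\tau)-f(i\infty),2)/(4\pi^2)$, which gives~\eqref{main}.
\end{proof}

\section{Applications}
\label{s3}

For the Mahler measures that Theorem~\ref{MB} evaluates we refer to \cite{Br16,Zu14}.
Our first example uses the freedom in the four parameters of~\eqref{key}, and the second
works out a small case in closed form.

\begin{example}
\label{ex1}
For integers $0<a,b<N$, the Siegel unit
$$
g_{a,b}(\tau):=q^{B(a/N)/2}\prod_{j\ge0}(1-\zeta_N^bq^{j+a/N})(1-\zeta_N^{-b}q^{j+1-a/N})
$$
satisfies $g_{a,b}(it)=\exp\ell_{a/N,b/N}(t)$. If also $0<c,d<N$, then the last paragraph
of the proof, with $(x,y,u,v)=(a,b,c,d)/N$, gives
$$
\int_0^{i\infty}\eta(g_{a,b},g_{c,d})=\frac1{4\pi}\,L(h(\tau)-h(i\infty),2),
\qquad h:=e_{a,d}e_{c,-b}-e_{a,-d}e_{c,b}.
$$
Up to the functional equation, this is Brunault's generalisation
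\cite[Theorem~1]{Br16} in the case of nonzero indices. His theorem also allows one index
of each unit to vanish. Such boundary cases do not arise in Theorem~\ref{MB}, and we do
not treat them.
\end{example}

\begin{example}
\label{ex2}
Take $N=4$, $a=2$ and $b=c=1$ in Theorem~\ref{MB}, and let
$\theta:=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}$. We have $E_{1/2,1/4}=0$, while
$E_{1/4,1/2}(t)=\frac12\theta(it)^2$ by Jacobi's two-square theorem. Hence
$f=-\frac12\theta^4$. By the four-square theorem, the $L$-series of $f$ is
$4(1-2^{1-s})(1-2^{2-s})\zeta(s)\zeta(s-1)$, so that
$$
\int_{1/4}^{i\infty}\eta(g_2,g_1)=\frac{\pi\log2}{12}=0.1814\ldots\,.
$$
\end{example}

\end{document}
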